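\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\sL}{\mathsf L}
\newcommand{\sN}{\mathsf N}
\newcommand{\sm}{\mathsf m}
\newcommand{\Y}{\mathbb Y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
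\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Howe duality in the affine setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B67; Secondary 17B69, 17B37}
\keywords{Affine Lie algebra, Howe duality, tilting module, toroidal Lie algebra}

\begin{document}

\begin{abstract}
We prove Howe duality for pairs of affine Lie algebras acting on the oscillator module, which is in general not completely reducible. For $(\wh\gl_n,\wh\fsl_m)$ with $m>n$, the irreducible quotients define a multiplicity-free one-to-one correspondence if and only if $m\ge n+2$. For the orthogonal--symplectic pairs we prove duality in the stable range. The correspondence is explicit, and it yields toroidal Howe duality at roots of unity.
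\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to construct a theta correspondence between the irreducible modules of two affine Lie algebras. Howe's theory contains two kinds of duality theorems. When one member of a reductive dual pair is compact, the oscillator module is a multiplicity-free direct sum \cite{H1}. For a general pair there is no such decomposition. Howe duality then asserts that the irreducible quotients $\pi\ot\pi'$ occur once and form the graph of a bijection \cite{H2}.

Let $\F$ be the oscillator module of Feingold and Frenkel \cite{FF}, also called the $\beta\gamma$-system. Chen, Huang and Tan \cite{CHT} proved a theorem of the first kind for $\F$. They paired a classical group $G$ with a toroidal Lie algebra coordinated by a quantum torus $\C_q$, where $q$ is not a root of unity. At $q=1$, and in fact at every root of unity, the toroidal algebra acts through an affine Lie algebra, and a second affine Lie algebra commutes with it. This leads to the pairs
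\[
(\wh\gl_n,\wh\fsl_m),\qquad(\wh\so_n,\wh\fsp_{2m}),\qquad(\wh\fsp_{2n},\wh\so_m).
\]
For fermions the analogous pairs act by integrable modules, and the outcome is level-rank duality \cite{Fr,NT}. On $\F$ both levels are negative and complete reducibility fails, so a theorem of the second kind is needed.

Our main result is such a theorem (Theorem \ref{thm:main}). It holds for the first pair whenever $m\ge n+2$ and fails when $m=n+1$. Since the roles of $m$ and $n$ can be exchanged, this settles all general linear pairs away from the critical level. For the other two pairs it holds in the stable range. We obtain
\[
\operatorname{soc}\F=\bigoplus_{\mu}L(\mu)\ot L'(\wh\mu),
\]
where $\mu$ runs over all irreducible regular $G$-modules. The weight $\wh\mu$ is not the classical theta lift of $\mu$. It is the highest weight of the injective hull of $L(\mu)$, and is given by \eqref{eq:hat}. In the stable range we also prove a double centralizer theorem and decompose $\F$ into tilting modules (Theorem \ref{thm:stable}). As an application, we obtain the counterpart of the duality of \cite{CHT} at all but finitely many roots of unity (Corollary \ref{cor:tor}). We do not treat the critical level, or the last two pairs outside the stable range.

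The closest earlier results are of two types. Decompositions of $\F$ have been studied when one member has small rank: see \cite{FF,AP,KW} for $\GL_1$, $\mathrm O_1$ and $\mathrm O_2$, and \cite{AKMPP} for $(\wh\fsl_2,\wh\so_m)$. In higher rank, the vertex algebra commutants were determined in many cases by Linshaw, Schwarz and Song \cite{LSS,LS}, using arc spaces. We know of no earlier theorem on the irreducible quotients of $\F$ in general rank.

Our proofs borrow several ideas. The use of jets follows \cite{LSS}. Tilting modules appear in modular Howe duality \cite{AR}, and our density argument is modelled on the cellular bases of \cite{AST}. Nakanishi and Tsuchiya \cite{NT} derived level-rank duality from Knizhnik--Zamolodchikov (KZ) monodromy. The comparison of conformal blocks at opposite shifted levels goes back to Finkelberg \cite{Fk}; see also \cite{LW}.

Section 2 introduces the affine dual pairs, and Section 3 collects facts on highest weight modules. The main results are stated in Section 4 and proved in Sections 5 and 6. All vector spaces are complex, and $\U$ denotes an enveloping algebra.

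\section{Affine dual pairs}

\subsection{Reductive dual pairs}
Let $(G,\g')$ be one of the following pairs. Let $\g$ be the Lie algebra of $G$, and let $V,V'$ be the natural modules.
\[
\begin{array}{c|c|c|c|c|c}
\text{case}&G&\g'&W&d&\text{stable range}\\ \hline
\text{(GL)}&\GL_n&\fsl_m&(V\ot V')\oplus(V\ot V')^*&m-n&m\ge 2n+1\\
\text{(O)}&\mathrm O_n&\fsp_{2m}&V\ot V'&2m-n+2&m\ge n\\
\text{(Sp)}&\mathrm{Sp}_{2n}&\so_m&V\ot V'&m-2n-2&m\ge 4n+1
\end{array}
\]
The space $W$ is symplectic. Except in \S\ref{ss:tor}, we assume $m>n$ in case (GL), and the stable range in the other cases. Thus $d>0$. We use the invariant form $\tr(xy)$ in case (GL) and $\frac12\tr(xy)$ otherwise. Let $C,C'$ be the Casimir elements. In case (GL) we take $C'$ to be that of $\gl_m$, and write weights of $\fsl_m$ as weights of $\gl_m$ modulo $(1,\dots,1)$.

The irreducible regular $G$-modules $E_\la$ are indexed by a set $\R(G)$, as in \cite{GW}. For $\GL_n$ it consists of the weakly decreasing sequences in $\Z^n$, and we put $|\la|=\sum\la_i$. For $\mathrm{Sp}_{2n}$ it consists of the partitions with at most $n$ parts. For $\mathrm O_n$ it consists of the partitions whose first two columns have total length at most $n$.

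Write $E'_\nu$ for the irreducible $\g'$-module of highest weight $\nu$. We view $\la\in\R(G)$ as a dominant weight of $\g'$ by inserting zeros. In the stable range the modules $E'_\la$, $\la\in\R(G)$, are pairwise non-isomorphic.

\subsection{The oscillator module}
Consider the Weyl algebra with generators $u(r)$, for $u\in W$ and $r\in\Z+\frac12$, and relations $[u(r),v(s)]=\langle u,v\rangle\delta_{r+s,0}$. Let $\F$ be its module generated by a vector $|0\rangle$ killed by all $u(r)$ with $r>0$. This is the module $\F_{mn}(\Z+\frac12)$ of \cite{CHT}. It is graded by $\deg u(-r)=r$, with finite dimensional pieces.

For $x\in\g\oplus\g'$ and $k\in\Z$, let $x(k)$ be the normally ordered quadratic operator with $[x(k),u(r)]=(xu)(k+r)$. These operators define commuting actions of $\wh\g$ and $\wh\g'$, at levels $-\dim V'$ and $-\dim V$. The shifted levels are $-d$ and $d$. In case (GL) this refers to $\fsl_n$ and $\fsl_m$, and the centre of $\g$ gives a Heisenberg algebra of level $-m$. The group $G$ acts compatibly with $\wh\g$ and commutes with $\wh\g'$. Put
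\[
\n_\pm=t^{\pm1}\g[t^{\pm1}],\qquad \n'_\pm=t^{\pm1}\g'[t^{\pm1}].
\]

Let $\sL_k,\sL'_k$ be the Sugawara operators. The embedding is conformal (see \cite[\S2]{LS}). Thus $\sL_0+\sL'_0$ is the degree operator and $\sL_{-1}+\sL'_{-1}$ is the translation operator. Explicitly,
\begin{equation}\label{eq:sug}
\deg=\frac{C'-C}{2d}+(\text{terms in }\n_-\n_+)+(\text{terms in }\n'_-\n'_+).
\end{equation}
In case (GL), the squares of the central charge operator in $\sL_0$ and $\sL_0'$ cancel.

In cases (O) and (Sp), the Weyl algebra has the anti-automorphism $u(r)\mapsto\sqrt{-1}\,u(-r)$. In case (GL) we use instead the one exchanging $u(r)$ and $u^*(-r)$, for dual bases of $V\ot V'$ and $(V\ot V')^*$. We obtain a nondegenerate bilinear form on $\F$. The adjoint of $x(k)$ is $-x(-k)$ in the first two cases and $x^t(-k)$ in the last. Graded duals are taken with respect to these operations, so $\F$ is self-dual.

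\subsection{Joint harmonics}
Identify $S(W)$ with the subspace of $\F$ generated by the $u(-\frac12)$. On $W^{\ot r}$, let $e_{ij}$ be $\dim V$ times the projection of the $i$th and $j$th $V$-factors onto the defining invariant tensor. In case (GL) this is zero unless one factor is $V$ and the other is $V^*$. Put $e=\sum_{i<j}e_{ij}$, and define $e'$ in the same way from $V'$. These operators are positive semidefinite for the standard Hermitian product, and self-adjoint for our bilinear form.

The Casimir tensor of $\g$ acts on two factors by $s_{ij}-e_{ij}$, where $s_{ij}$ is the flip. In case (GL) the flip is omitted for factors of different kinds. The same holds for $\g'$, and the two flips agree on symmetric tensors. On a single factor we have $C'-C=d$. Hence
\begin{equation}\label{eq:cas}
\frac{C'-C}{2d}=\frac r2+\frac{e-e'}{d}\qquad\text{on }S^r(W).
\end{equation}

The space of joint harmonics is $\cH=\ker e\cap\ker e'\subset S(W)$. By \cite{KV}, or by Cauchy's formula and Weyl's description of traceless tensors,
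\begin{equation}\label{eq:harm}
\cH=\bigoplus_{\la\in\R(G)}E_\la\ot E'_\la .
\end{equation}
Positive modes act on $S(W)$ by contractions or by zero, so $\n_+$ and $\n'_+$ kill $\cH$. The bilinear form is nondegenerate on $\cH$, because $\cH$ is the kernel of the semisimple self-adjoint operator $e+e'$.

\section{Highest weight modules}

\subsection{Weyl modules and tilting modules}
By a $(\wh\g,G)$-module we mean a $\wh\g$-module of the above level with a compatible locally regular action of $G$. Let $\Delta(\la)$ be the Weyl module induced from $E_\la$. Let $\nabla(\la)$ be its dual and $L(\la)$ its irreducible quotient. Define the $\wh\g'$-modules $\Delta'(\nu),\nabla'(\nu),L'(\nu)$ in the same way. We grade modules by the generalized eigenspaces of $\sL_0$ or $\sL'_0$. The lowest degrees of $\Delta(\la)$ and $\Delta'(\nu)$ are denoted by $h_\la$ and $h'_\nu$.

Let $\cO$ be the category of $(\wh\g,G)$-modules of finite length whose composition factors are among the $L(\la)$. Since the shifted level is negative, only finitely many $h_\la$ exceed a given bound. So a module with finite dimensional graded pieces and degrees bounded below lies in $\cO$. In particular, let $\F\{c\}$ be the generalized $c$-eigenspace of $\sL'_0$. Then
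\[
\F=\bigoplus_c\F\{c\},\qquad \F\{c\}\in\cO,
\]
and each $\F\{c\}$ is self-dual. We use the notation $\{c\}$ for other $\wh\g'$-modules too.

An object of $\cO$ has a Weyl filtration if and only if it is free over $\U(\n_-)$. It is \emph{tilting} if both it and its dual have one. We use the standard theory of tilting modules in a highest weight category (see \cite{S,AST}). For each $\la$ there is a unique indecomposable tilting module $T(\la)$ whose lowest graded piece is $E_\la$. Every tilting module $X$ satisfies
\begin{equation}\label{eq:D}
X\cong\bigoplus_\la T(\la)\ot D_\la(X),\qquad
D_\la(X)=\operatorname{im}\bigl(\Hom_G(E_\la,X^{\n_+})\to\Hom_G(E_\la,X/\n_-X)\bigr).
\end{equation}
A map $T(\la)\to X$ is split injective exactly when it is nonzero on $D_\la$.

\subsection{Injective hulls}
For a simple root $\alpha$ of $\g$, let $\ell_\alpha$ be the numerator of $2d/(\alpha,\alpha)$. Let $\varpi_\alpha$ be the fundamental weight, taken in the span of the roots. For a dominant weight $\mu$, let $r_\alpha$ be the remainder of $\langle\mu,\alpha^\vee\rangle$ modulo $\ell_\alpha$. Define
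\begin{equation}\label{eq:hat}
\mu^0=\sum_\alpha r_\alpha\varpi_\alpha,\qquad
\wh\mu=\mu-\mu^0+w_0\mu^0+2\sum_\alpha(\ell_\alpha-1)\varpi_\alpha ,
\end{equation}
where $w_0$ is the longest element of the Weyl group. For $\mathrm O_n$ we apply \eqref{eq:hat} to a highest weight of $E_\mu|_{\mathrm{SO}_n}$. This determines $\wh\mu\in\R(\mathrm O_n)$ up to a twist by the determinant, and the next proposition fixes the twist.

\begin{prop}\label{prop:inj}
The module $T(\wh\mu)$ is both the injective hull and the projective cover of $L(\mu)$ in $\cO$.
\end{prop}

\begin{proof}
For finite dimensional modules over Lusztig's quantum group at a root of unity $\zeta$, with $\zeta^{(\alpha,\alpha)}$ of order $\ell_\alpha$, this is Andersen's description of the injective modules \cite{A1,A2}. For simple $\g$ and all sufficiently large $d$, that category is equivalent to the affine one, with Weyl modules corresponding to Weyl modules. See \cite{KL}, and \cite[\S8]{Lu} for types $B$ and $C$.

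For general $d$, replace $d$ by $Nd$ and each $\la+\rho$ by $N(\la+\rho)$, where $N$ is large and odd. This preserves the integral Weyl group and the stabilizers of weights, and it commutes with \eqref{eq:hat}. By Fiebig's theorem \cite{Fi}, a non-critical block of category $\cO$ depends only on these Coxeter data and the sign of the shifted level. So the two blocks, and their parabolic subcategories, are equivalent as highest weight categories.

The centre of $\g$ contributes only Fock modules, and $\so_4$ is a product of two simple algebras. Finally, induction from $\mathrm{SO}_n$ to $\mathrm O_n$ preserves injective, projective and tilting modules.
\end{proof}

In case (GL) we have $|\wh\mu|=|\mu|$ and $\langle\wh\mu,\alpha^\vee\rangle\ge d-1$. So if $d\ge2$, the entries of $\wh\mu$ are distinct.

\section{Howe dual pairs on affine oscillator modules}

\subsection{Main results}
Homomorphisms out of $\F$ are understood to commute with $\wh\g$, $G$ and $\wh\g'$.

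\begin{dfn}
We call $(\wh\g,\wh\g')$ a Howe dual pair on $\F$ if every space $\Hom(\F,L(\mu)\ot L'(\nu))$ has dimension at most one, and if, when it is nonzero, each of $L(\mu)$ and $L'(\nu)$ determines the other.
\end{dfn}

\begin{thm}\label{thm:main}
Assume that $m\ge n+2$ in case {\rm(GL)}, $m\ge n$ in case {\rm(O)}, and $m\ge4n+1$ in case {\rm(Sp)}. Then $(\wh\g,\wh\g')$ is a Howe dual pair on $\F$. For every $\mu\in\R(G)$,
\[
\dim\Hom\bigl(\F,L(\mu)\ot L'(\nu)\bigr)=
\begin{cases}1&\text{if }L'(\nu)\cong L'(\wh\mu),\\0&\text{otherwise.}\end{cases}
\]
The socle of $\F$ is $\bigoplus_{\mu\in\R(G)}L(\mu)\ot L'(\wh\mu)$, and it meets every nonzero submodule.

In case {\rm(GL)} with $m=n+1$, the pair is not a Howe dual pair.
\end{thm}

For example, in case (GL) the irreducible vacuum module $L(0)$ is paired with the module of highest weight $(d-1)(n-1,n-3,\dots,1-n)$, with $d$ zeros inserted. So if $n\ge2$ and $d\ge2$, the vector $|0\rangle$ is not in the socle.

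\begin{thm}\label{thm:stable}
In the stable range the following hold.
\begin{enumerate}
\item As a $(\wh\g,G)$-module, $\F\cong\bigoplus_{\la\in\R(G)}T(\la)\ot D_\la(\F)$, and $D_\la(\F)\cong L'(\la)$ as a $\wh\g'$-module.
\item The algebra generated by $\wh\g'$ and the algebra generated by $\wh\g$ and $G$ are each dense in the commutant of the other in $\End\F$, for pointwise convergence.
\end{enumerate}
\end{thm}

We first reduce the positive part of Theorem \ref{thm:main} to a statement about the $\wh\g'$-modules $\Theta_\mu=\Hom_{(\wh\g,G)}(L(\mu),\F)$:
\begin{equation}\label{eq:star}
\Theta_\mu\text{ has a submodule isomorphic to }L'(\wh\mu)\text{ that lies in every nonzero submodule.}
\end{equation}
Every nonzero submodule of $\F$ contains some $L(\mu)$. So \eqref{eq:star} gives the assertions about the socle, and self-duality gives the dimension formula.

It remains to see that $L'(\wh\mu)$ determines $\mu$. By Proposition \ref{prop:inj}, $\wh\mu$ determines $\mu$. In the stable range, $E'_{\wh\mu}$ determines $\wh\mu$. In case (GL) with $d\ge2$, the padded weight $\wh\mu$ has exactly one repeated value, namely zero. So its class modulo $(1,\dots,1)$ again determines it.

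\subsection{Toroidal dual pairs at roots of unity}\label{ss:tor}
Here $m$ and $n$ are arbitrary. Up to additive scalars, the toroidal algebras $\wh\gl_m(\C_q)$, $\wh\fsp_{2m}(\C_q)$ and $\wh\so_m(\C_q)$ act on $\F$ by the operators
\begin{equation}\label{eq:tor}
\sum_{r\in\Z+\frac12}q^{-br}\sum_i :u_i(a-r)v_i(r):\,,\qquad a,b\in\Z,\quad \sum_iu_i\ot v_i\in(W\ot W)^G
\end{equation}
(see \cite[\S5.1]{CHT}). These operators make sense for all $q\ne0$. Let $\mathfrak t_q$ be the Lie algebra spanned by them and $1$. In case (GL), replace it by its derived algebra.

\begin{cor}\label{cor:tor}
Let $q$ be a root of unity of order $\ell$, and suppose that $(n,m\ell)$ satisfies the inequality in Theorem \ref{thm:main}. Then the affine Lie algebra generated by the $x(\ell k)$, for $x\in\g$ and $k\in\Z$, forms a Howe dual pair with $\mathfrak t_q$ on $\F$. The correspondence is that of Theorem \ref{thm:main}, with $m$ replaced by $m\ell$.
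\end{cor}

\begin{proof}
Give $\C^\ell$ a basis $\epsilon_c$, for $c=-\frac{\ell-1}2,\dots,\frac{\ell-1}2$, and the symmetric form $(\epsilon_c,\epsilon_{c'})=\delta_{c+c',0}$. Put $(u\ot\epsilon_c)(s)=u(\ell s+c)$ for $s\in\Z+\frac12$. This preserves the Weyl relations and the signs of modes. It therefore identifies $\F$ with the oscillator module of $W\ot\C^\ell$, that is, with the module for the parameters $(n,m\ell)$.

The new $k$th mode of $x\in\g$ is $x(\ell k)$. By Fourier inversion in $b$, the operators \eqref{eq:tor} have the same span as the sums without the factor $q^{-br}$ in which $r$ runs over one residue class modulo $\ell$. These sums are the modes of the currents of $\gl_{m\ell}$, $\fsp_{2m\ell}$ or $\so_{m\ell}$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:stable}}

Throughout this section we assume the stable range. We also prove \eqref{eq:star} in this range.

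\subsection{Jets of the null cone}
Let $\sm:W\to\g^*$ be the moment map, and put $R=\C[t]/(t^K)$. Let $\cN_K$ be the scheme-theoretic zero fibre of $\sm:W\ot R\to\g^*\ot R$, and put $\cN=\cN_1$.

\begin{lem}\label{lem:jets}
The scheme $\cN_K$ is a reduced irreducible complete intersection of codimension $K\dim\g$. Every function on it that is killed by $\n'_+$ is pulled back from $\cN$.
\end{lem}

\begin{proof}
Put $a=\dim V$ and $b=\dim V'$. In cases (O) and (Sp), view $w\in W\ot R$ as a $b\times a$ matrix. Then $\sm(w)$ is the Gram matrix of its columns, which is alternating or symmetric respectively.

Consider the $\GL_b(R)\times\GL_a(R)$-orbit of matrices with elementary divisors $t^{k_1},\dots,t^{k_a}$, where $0\le k_i\le K$. Put $|k|=\sum k_i$. The tangent space at the diagonal matrix shows that the orbit has codimension
\[
\sum_{i,j}\min(k_i,k_j)+(b-a)|k|\ \ge\ (b-a+1)|k|.
\]
The orbit is the image of the smooth map $(u,g)\mapsto u\operatorname{diag}(t^{k_i})g$, where $g\in\GL_a(R)$ and $u$ has rank $a$ modulo $t$. The equation $\sm(w)=0$ says that $t^{k_i+k_j}$ kills the $(i,j)$ entry of the Gram matrix of $u$. The Gram map is a submersion at such $u$. So this imposes at least $K\dim\g-(a\mp1)|k|$ independent conditions, with the upper sign in case (O). Thus the part of $\cN_K$ in this orbit has codimension at least
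\[
K\dim\g+(b-2a+1\pm1)|k|
\]
in $W\ot R$. In case (GL), $w$ is a pair of $m\times n$ matrices, and $\sm(w)$ is the matrix of pairings between their columns. The same count gives $K\dim\g+(m-2n+1)|k|$, where $|k|$ is summed over both matrices.

In the stable range the coefficient of $|k|$ is positive. Since $\cN_K$ is defined by $K\dim\g$ equations, it is a complete intersection in which the smooth open part $|k|=0$ is dense. Hence it is reduced.

This open part is the jet space of the variety $\cN^\circ$ of points of full rank in $\cN$. By Witt's theorem, $\cN^\circ$ is a single orbit of the connected classical group $G'$ with Lie algebra $\g'$. In cases (GL) and (Sp), the inequality $b>2a$ leaves room to correct the determinant. So $\cN_K$ is irreducible, and the fibres over $\cN^\circ$ are orbits of the connected group $\ker(G'(R)\to G')$. An invariant function $f$ therefore satisfies $f(w(t))=f(w(0))$ on a dense set, hence everywhere.
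\end{proof}

\subsection{Singular vectors}
Put $\cQ=\F/\n_-\F$.

\begin{prop}\label{prop:sing}
The module $\F$ is free over $\U(\n_-)$. The natural map $\cH\to\cQ^{\n'_+}$ is bijective, and $\F^{\n_+}=\U(\n'_-)\cH$.
\end{prop}

\begin{proof}
Filter $\F$ by the number of oscillators. Then $\gr\F$ is the ring of polynomial functions on $W[[t]]$, with $u(-k-\frac12)$ the $t^k$-coefficient of the linear function $u$. For $x\in\g$ and $k\ge0$, the symbol of $x(-k-1)$ is multiplication by the $t^k$-coefficient of $\langle\sm,x\rangle$. The algebra $\g'[t]$ acts by its natural derivations.

By Lemma \ref{lem:jets}, these coefficients form a homogeneous regular sequence. So $\gr\F$ is free over $S(\n_-)$. Lifting a homogeneous basis shows that $\F$ is free over $\U(\n_-)$, and that $\gr\cQ=\varinjlim\C[\cN_K]$.

Let $Z$ be the part of degree $r/2$ in $\cQ^{\n'_+}$. By Lemma \ref{lem:jets}, the symbol of a nonzero element of $Z$ lies in $\C[\cN]$, so it has polynomial degree exactly $r$. Taking symbols therefore gives an equivariant linear embedding
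\[
Z\hookrightarrow\C[\cN]_r\cong S^r(W)\cap\ker e'.
\]
By \eqref{eq:sug}, the operator $(C'-C)/2d$ acts on $Z$ by $r/2$. By \eqref{eq:cas}, the image of $Z$ is then killed by $e$. So $Z$ embeds in $\cH\cap S^r(W)$. Conversely, $\cH$ injects into $\cQ^{\n'_+}$, because $\cH$ is orthogonal to $\n_-\F$ and the form is nondegenerate on $\cH$. This proves the second assertion.

The form identifies $\cQ$ with the graded dual of $\F^{\n_+}$. An element of $\cQ$ orthogonal to $\n'_-\F^{\n_+}$ is killed by $\n'_+$, so it comes from $\cH$. If it is also orthogonal to $\cH$, it is zero. Hence $\F^{\n_+}=\cH+\n'_-\F^{\n_+}$, and induction on the degree finishes the proof.
\end{proof}

Put $H_\la=\Hom_G(E_\la,\F^{\n_+})$ and $Q_\la=\Hom_G(E_\la,\cQ)$. By \eqref{eq:harm} and Proposition \ref{prop:sing}, $H_\la$ is a nonzero quotient of $\Delta'(\la)$, and $E'_\la$ is the whole space of singular vectors in $Q_\la$. The image $D_\la(\F)$ of $H_\la$ in $Q_\la$ is therefore $L'(\la)$. It is the unique irreducible quotient of $H_\la$, and it lies in every nonzero submodule of $Q_\la$.

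\subsection{The double centralizer property}\leavevmode

\medskip\noindent\textbf{Proof of Theorem \ref{thm:stable}:}
Each $\F\{c\}$ is self-dual and free over $\U(\n_-)$, so it is tilting. Part (1) now follows from \eqref{eq:D}.

Let $\A$ be the closure of the image of $\U(\wh\g')$ in $\End\F$. It is an algebra, it commutes with $(\wh\g,G)$, and it preserves all $\wh\g'$-submodules. It contains $\sL'_0$ and the projections $p_c$ onto the $\F\{c\}$.

Fix $\la$ and put $c_0=h'_\la$. The modules $D_\nu(\F)$ are irreducible and pairwise non-isomorphic. By Jacobson's density theorem, some $\varepsilon\in p_{c_0}\A p_{c_0}$ acts on $\bigoplus_\nu D_\nu(\F\{c_0\})$ as a projection of rank one with image in $D_\la$. The algebra $p_{c_0}\A p_{c_0}$ is finite dimensional, so we may take $\varepsilon$ to be idempotent. Then $\varepsilon\F\cong T(\la)$ by \eqref{eq:D}.

Thus $\varepsilon H_\la$ and $\varepsilon Q_\la$ are lines, and both are identified with $\varepsilon D_\la(\F)$. The first line generates $H_\la$, since it is nonzero in the unique irreducible quotient. The maps $\varepsilon x:Q_\la\to\varepsilon Q_\la$, for $x\in\A$, separate points, since their common kernel is a submodule not containing $D_\la(\F)$.

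Fix $c$ and $c'$, and put $X=\F\{c\}$ and $X'=\F\{c'\}$. Suppose that a morphism $f:X\to X'$ vanishes in $\sL_0$-degrees below $h$. In degree $h$ it kills $\n_-X$ and takes values in $(X')^{\n_+}$. So its restriction to degree $h$ amounts to a family of linear maps
\[
f_\la:Q_\la\{c\}\to H_\la\{c'\}\qquad(h_\la=h).
\]
For such a $\la$, the morphisms $p_{c'}y\varepsilon xp_c$, with $x,y\in\A$, factor through $T(\la)$. So they vanish below degree $h$, and only their $\la$-component in degree $h$ can be nonzero. By the preceding paragraph, these components span all linear maps between the finite dimensional spaces $Q_\la\{c\}$ and $H_\la\{c'\}$.

We can therefore subtract an element of $p_{c'}\A p_c$ to make $f$ vanish in degree $h$ as well. Since $X$ is finitely generated, finitely many steps reduce $f$ to zero. This proves $\A=\End_{(\wh\g,G)}\F$.

Finally, let $\phi\in\End\F$ commute with $\wh\g'$, and hence with $\A$. Let $v\in\F^{\oplus k}$, and let $M$ be the $(\wh\g,G)$-submodule it generates. By Proposition \ref{prop:inj} and part (1), the projective cover of $M$ is a summand of some $\F^{\oplus j}$. So $M$ is the image of a matrix with entries in $\A$, and $\phi v\in M$. This is the other density statement. \qed

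\begin{prop}\label{prop:starstable}
Statement \eqref{eq:star} holds in the stable range.
\end{prop}

\begin{proof}
Let $\Sigma\subset\Theta_\mu$ consist of the restrictions to $L(\mu)$ of all maps $\iota:T(\wh\mu)\to\F$. Since $T(\wh\mu)$ is the injective hull of $L(\mu)$, such a restriction is nonzero if and only if $\iota$ is split injective. Hence $\Sigma\cong D_{\wh\mu}(\F)\cong L'(\wh\mu)$.

Let $0\ne\phi\in\Theta_\mu$. By injectivity there is a map $g:\F\to T(\wh\mu)$ such that $g\phi$ is the inclusion of $L(\mu)$. For every $\iota$ we have $\iota g\in\A$. Therefore $\iota|_{L(\mu)}=\iota g\phi$ lies in $\U(\wh\g')\phi$. So every nonzero submodule contains $\Sigma$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It remains to treat case (GL) outside the stable range, where we can no longer appeal to Lemma \ref{lem:jets}. We compare two representations of a braid group instead. Until the end of the section we assume $d=m-n\ge2$.

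\subsection{Braid group modules}
Fix $\mu\in\R(\GL_n)$ and integers $r,s\ge0$ with $r-s=|\mu|$. For $k\in\{n,m\}$, put $Y_k=(\C^k)^{\ot r}\ot(\C^{k*})^{\ot s}$. For distinct complex numbers $z=(z_1,\dots,z_{r+s})$, let $Y_k(z)$ be the corresponding evaluation module. For a graded $\wh\fsl_k$-module $M$, let $\overline M$ be the product of its graded pieces, and put
\[
\CB(M)=\Hom_{\fsl_k[t]}(Y_k(z),\overline M).
\]
When we apply $\CB$ to $L(\mu)$, we drop its Heisenberg factor.

Let $\la$ be a dominant weight of $\gl_k$ with $|\la|=r-s$. Let $K_k(\la)$ be the space of $\GL_k$-maps from $Y_k$ to the irreducible module of highest weight $\la$. At any level, projection to the lowest graded piece identifies $\CB$ of the dual Weyl module with $K_k(\la)$. Consider on $K_k(\la)$ the KZ equations
\begin{equation}\label{eq:kz}
\partial_i\phi=-\frac1d\sum_{j\ne i}\frac{\phi\circ\Omega_{ij}}{z_i-z_j},
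\end{equation}
where $\Omega$ is the Casimir tensor of $\gl_k$. Their monodromy makes $K_k(\la)$ a module over the group $B$ of braids that preserve the two kinds of strands.

In type $A$, the Kazhdan--Lusztig equivalence \cite{KL} holds at every negative shifted level, and it is braided. Let $\zeta=e^{\pm\pi\sqrt{-1}/d}$, where the sign is fixed by conventions and does not depend on $k$. Let $\Y_k$ be the analogue of $Y_k$ for Lusztig's quantum group $U_\zeta(\gl_k)$. It is a tilting module. We use the same letters for modules that correspond under the equivalence, adding a subscript $k$ when needed. Since the tensor product of \cite{KL} represents conformal blocks, the equivalence gives the following.

\begin{itemize}
\item[(KL)] At shifted level $-d$ we have $\CB(M)\cong\Hom(\Y_k,M)$, naturally in $M$. For $M=\nabla_k(\la)$, this carries the monodromy of \eqref{eq:kz} to the action of $B$ by $R$-matrices.
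\end{itemize}

Here passing from $\fsl_k$ to $\gl_k$ twists both actions of $B$ by the same character.

If $T_k(\la)$ is a summand of $\Y_k$, let $S_k(\la)$ be the head of the $\End(\Y_k)$-module $\Hom(\Y_k,T_k(\la))$. Otherwise put $S_k(\la)=0$. Thus $\dim S_k(\la)$ is the multiplicity of $T_k(\la)$ in $\Y_k$.

\begin{lem}\label{lem:braid}
For all sufficiently large $r$ the following hold.
\begin{enumerate}
\item For fixed $k$, the nonzero $S_k(\la)$ are pairwise non-isomorphic irreducible $B$-modules.
\item If $S_m(\la)$ is a composition factor of $K_m(\nu)$, then $\nu\le\la$ in the dominance order. If $S_m(\nu)\ne0$, it is the unique irreducible quotient of $K_m(\nu)$.
\item The $B$-module $\CB(L(\mu))$ has a unique irreducible submodule. It is isomorphic to $S_m(\wh\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal S$ be the additive Karoubi envelope of the oriented skein category $\mathcal{OS}(\zeta-\zeta^{-1},\zeta^n)$ \cite{B}. Changing the signs of the leftward cup and cap replaces the second parameter by its negative, and fixes all braids (compare \cite[Theorem 1.1]{B}). Since $\zeta^m=-\zeta^n$, for both $k=n$ and $k=m$ there is a monoidal functor $\Psi_k$ from $\mathcal S$ to tilting $U_\zeta(\gl_k)$-modules. It respects braids and sends $\uparrow^r\downarrow^s$ to $\Y_k$. It is full, by quantum Schur--Weyl duality for mixed tensors \cite{DDS}.

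The algebra $\End(\uparrow^r\downarrow^s)$ is generated by the crossings of equally oriented strands and one cup-cap. As $\zeta\ne\zeta^{-1}$, the skein relation expresses this cup-cap through $1$ and a double crossing. So $B$ generates $\End(\Y_k)$, which proves (1).

By (KL), $K_m(\nu)=\Hom(\Y_m,\nabla_m(\nu))$. A nonzero $S_m(\la)$ occurs in it with multiplicity $\dim\Hom(T_m(\la),\nabla_m(\nu))$, which vanishes unless $\nu\le\la$. Moreover, $K_m(\nu)$ is a quotient of $\Hom(\Y_m,T_m(\nu))$, which is an indecomposable projective module when $S_m(\nu)\ne0$. This proves (2).

For (3), put $\la=\wh\mu$. Let $\alpha$ and $\beta$ be the partitions formed by its positive entries and by the absolute values of its negative entries. They have distinct parts, so they are $d$-regular. Hence there are primitive idempotents of the Hecke algebras that cut out $T_k(\alpha)$ and $T_k(\beta)$ from the tensor powers of degrees $|\alpha|$ and $|\beta|$, for both values of $k$ \cite[Chapter 4]{D}. They define a summand $X$ of $\uparrow^{|\alpha|}\downarrow^{|\beta|}$ with $\Psi_kX=T_k(\alpha)\ot T_k(\beta)^*$. This module has highest weight $\la$.

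Let $J$ be the ideal of morphisms factoring through sums of copies of $\uparrow^{|\alpha|-1}\downarrow^{|\beta|-1}$, with $J=0$ if $\alpha$ or $\beta$ is empty. Modulo $J$, the algebra $\End X$ is a tensor product of two local algebras, and so is local. Thus $X=X_\la\oplus X'$, where $X_\la$ is indecomposable and $1_{X'}\in J$. The weight $\la$ does not occur in $\Psi_kX'$, because its weights $\gamma$ satisfy $\sum|\gamma_i|<|\alpha|+|\beta|$. So $\Psi_kX_\la$ has highest weight $\la$. By fullness it is indecomposable, and hence equals $T_k(\la)$.

For large $r$, the object $X_\la$ is a summand of $\uparrow^r\downarrow^s$. This follows from the zigzag identity if $\la\ne0$. If $\la=0$, then $n=1$ and the circle has nonzero value. Therefore $S_n(\la)$ and $S_m(\la)$ are both isomorphic to the head of $\Hom_{\mathcal S}(\uparrow^r\downarrow^s,X_\la)$.

Finally, let $p:T_n(\la)\to L(\mu)$ be the projective cover. For any nonzero $\phi\in\CB(L(\mu))=\Hom(\Y_n,L(\mu))$, there is a map $g$ with $\phi g=p$. So the submodule generated by $\phi$ contains the fixed nonzero submodule $p\circ\Hom(\Y_n,T_n(\la))$. The latter is thus the unique irreducible submodule. It is a quotient of $\Hom(\Y_n,T_n(\la))$, so it is $S_n(\la)$.
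\end{proof}

\subsection{Conformal blocks at positive shifted level}
Statement (KL) does not apply to $L'(\nu)$, whose shifted level is $+d$. The next lemma takes its place.

\begin{lem}\label{lem:pos}
We have $\dim\CB(L'(\nu))=\dim S_m(\nu)$.
\end{lem}

\begin{proof}
We work with $\wh\g'=\wh\fsl_m$ at shifted level $\kappa=\pm d$. Write $\sN=\U(\n'_-)=\bigoplus_{j\ge0}\sN_j$, and let $\sN^\circledast$ be its graded dual.

For a finite dimensional $\g'[t]$-module $Y$, let $I_\kappa(Y)=\sN\ot Y$ be the induced module. The operator $x(k)$ maps $\sN_{\ge j}\ot Y$ into $\sN_{\ge j-k}\ot Y$. So the action extends to $\wh I_\kappa(Y)=\prod_j\sN_j\ot Y$. The Sugawara operator converges on this completion and has the usual commutators with $\wh\g'$. It preserves the filtration by $j$, and acts on the $j$th layer as $j$ plus $1/2\kappa$ times the Casimir operator of $\g'$ on $Y$.

Hence $\wh I_\kappa(Y)$ is the product of finite dimensional generalized eigenspaces. Let $M_\kappa(Y)$ be their direct sum. This is the fusion construction of \cite{KL}. Homogeneous lifts of an eigenbasis of $Y$ generate $M_\kappa(Y)$ freely over $\sN$, so it has a finite Weyl filtration. A $\g'[t]$-map $Y\to\overline M$ extends continuously to $\wh I_\kappa(Y)$, and the extension commutes with the Sugawara operator. Therefore
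\begin{equation}\label{eq:rep}
\Hom_{\wh\g'}(M_\kappa(Y),M)=\Hom_{\g'[t]}(Y,\overline M)
\end{equation}
whenever $M$ has finite dimensional graded pieces and degrees bounded below.

We now recall Arkhipov's duality, in the form proved by Soergel \cite[Theorems 1.3, 2.1 and \S5]{S}. Put $U=\U(\wh\g')$, and let $\mathsf B$ be the enveloping algebra of $\g'[t]$ together with the centre. There is a $U$-bimodule $\mathbb S$ with the following properties.
\begin{enumerate}
\item As a right $U$-module, $\mathbb S\cong\sN^\circledast\ot_{\sN}U$.
\item As a $(U,\mathsf B)$-bimodule, $\mathbb S$ is the graded coinduced module $\Hom_{\mathsf B}(U,\C_\gamma\ot\mathsf B)\cong\sN^\circledast\ot\mathsf B$. Here $\gamma$ shifts the level by twice the dual Coxeter number.
\item The functor $\mathbb DM=(\mathbb S\ot_UM)^\circledast$ is an anti-equivalence between modules with finite Weyl filtrations at shifted levels $d$ and $-d$. It sends $\Delta'(\nu)$ to $\Delta_m(\nu^*)$, and the projective cover $P'(\nu)$ of $L'(\nu)$ to $T_m(\nu^*)$. Here $\nu^*=-w_0\nu$.
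\end{enumerate}

Every element of $\sN^\circledast$ is killed by $\sN_j$ for large $j$, and $\sN$ is generated by the finite dimensional space $\sN_1$. By (1), the functor $\mathbb S\ot_U-$ therefore turns both inclusions
\[
I_d(Y)\subset\wh I_d(Y)\supset M_d(Y)
\]
into isomorphisms. By (2), $\mathbb S\ot_UI_d(Y)=\mathbb S\ot_{\mathsf B}Y$ is the submodule $\sN^\circledast\ot Y$ of the module coinduced from $\C_\gamma\ot Y$. Its full dual is $\wh I_{-d}(Y^*)$. Taking the sum of the generalized eigenspaces gives
\[
\mathbb DM_d(Y)\cong M_{-d}(Y^*).
\]

Take $Y=Y_m(z)$. By \eqref{eq:rep} and (KL), the module $M_{-d}(Y^*)$ corresponds to $\Y_m^*$. So it is the direct sum of the $T_m(\nu^*)$, with multiplicities $\dim S_m(\nu)$. By (3), $M_d(Y)$ is the direct sum of the $P'(\nu)$ with the same multiplicities. Now apply \eqref{eq:rep} with $M=L'(\nu)$.
\end{proof}

\subsection{Correlation functions}
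Suppose that $\Hom(\F,L(\mu)\ot\nabla'(\nu))\ne0$. The action of the centre of $\mathrm{SL}_m$ shows that we may normalize $\nu$ so that $|\nu|=|\mu|$.

\begin{prop}\label{prop:corr}
For all sufficiently large $r$ there is an injective linear map
\[
\Hom\bigl(\F,L(\mu)\ot\nabla'(\nu)\bigr)\longrightarrow\Hom_B\bigl(K_m(\nu),\CB(L(\mu))\bigr),\qquad\pi\mapsto f_\pi.
\]
If $\pi$ takes values in $L(\mu)\ot L'(\nu)$, then $f_\pi$ has rank at most $\dim S_m(\nu)$.
\end{prop}

\begin{proof}
Put $u(z)=\sum_pu(p)z^{-p-1/2}$. For $u_1,\dots,u_r\in V\ot V'$ and $u_{r+1},\dots,u_{r+s}\in(V\ot V')^*$, consider
\begin{equation}\label{eq:corr}
u_1(z_1)\cdots u_{r+s}(z_{r+s})|0\rangle .
\end{equation}
By Wick's theorem, each graded component is a rational function with poles only on the diagonals. It is invariant under simultaneous permutations of the $u_i$ and the $z_i$. Since $[x(k),u(z)]=z^k(xu)(z)$, we obtain a $\g[t]\oplus\g'[t]$-map $Y_n(z)\ot Y_m(z)\to\overline\F$.

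Let $\pi_0:\F\to E_\mu\ot E'_\nu$ be $\pi$ followed by the projection to the lowest graded piece. Applying $\pi_0$ to \eqref{eq:corr} gives
\[
f(z)\in\CB(L(\mu))\ot K_m(\nu)\subset K_n(\mu)\ot K_m(\nu).
\]
If $\pi$ takes values in $L(\mu)\ot L'(\nu)$, then $f(z)$ lies in $\CB(L(\mu))\ot\CB(L'(\nu))$.

The translation operator is $\sL_{-1}+\sL'_{-1}$, and $\pi_0$ kills $\n_-\F+\n'_-\F$. The usual derivation of the KZ equations therefore gives
\[
\partial_if=\frac1d\sum_{j\ne i}\frac{f\circ(\Omega'_{ij}-\Omega_{ij})}{z_i-z_j}.
\]
Here $\Omega$ and $\Omega'$ are the Casimir tensors of $\gl_n$ and $\gl_m$. The scalar corrections from the Heisenberg algebra and from $\fsl_m$ cancel, because $\frac1{nd}-\frac1{nm}=\frac1{md}$.

The contravariant form on $K_m(\nu)$ is nondegenerate and invariant under permutations, and the $\Omega'_{ij}$ are symmetric for it. So the connection with coefficient $+1/d$ is dual to \eqref{eq:kz}. Thus $f$ is a flat, permutation-equivariant map $K_m(\nu)\to K_n(\mu)$ for the connections \eqref{eq:kz}. Its value at a base point is the required map $f_\pi$. The bound on its rank follows from Lemma \ref{lem:pos}.

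The map $\pi$ is determined by $\pi_0$. In turn, $\pi_0$ is determined by its restriction to the finite dimensional subspace of $\F$ of degree $h_\mu+h'_\nu$ and charge $|\mu|$. For large $r$, the coefficients of \eqref{eq:corr} span this subspace. Indeed, a monomial can be lengthened by inserting a pair $u(p)u^*(-p)$ with $p$ large, which changes it only by a sign. So $f_\pi=0$ implies $\pi=0$.
\end{proof}

\begin{lem}\label{lem:nonzero}
We have $\Theta_\mu\ne0$.
\end{lem}

\begin{proof}
Put $\la=\wh\mu$. By Proposition \ref{prop:inj}, the submodule $\Delta(\la)$ of $T(\la)$ contains $L(\mu)$. The joint harmonics give a map $\Delta(\la)\to\F\ot(E'_\la)^*$, and it suffices to show that this map is injective.

Use the filtration from the proof of Proposition \ref{prop:sing}. View $p\in\gr\Delta(\la)=S(\n_-)\ot E_\la$ as an $E_\la$-valued polynomial on $\g^*[[t]]$. Its image is the function
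\[
w(t)\mapsto\phi_{w(0)}\bigl(p(\sm(w(t)))\bigr),
\]
where $\phi_w:E_\la\to(E'_\la)^*$ is evaluation of harmonics at $w$. Since $m\ge n$, the map $\sm$ is surjective on jets. So it suffices to show that $\phi_w$ is injective for one $w$, and hence for generic $w$.

Let both matrices of $w$ be $(I_n\ 0)$. The stabilizer of $w$ in $G\times\GL_m$ surjects onto $G$, so $\ker\phi_w$ is $G$-stable. The joint highest weight vector of $E_\la\ot E'_\la$ is a product of minors \cite{KV}. After a permutation of the $m$ columns, these are principal minors of the two left $n\times n$ blocks. Their product takes the value $1$ at $w$. So $\phi_w$ is nonzero, and therefore injective.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{thm:main}:}
By Proposition \ref{prop:starstable}, only case (GL) remains. Suppose first that $d\ge2$. We prove \eqref{eq:star}.

A singular vector of highest weight $\nu$ in $\Theta_\mu$ gives a nonzero map $L(\mu)\ot\Delta'(\nu)\to\F$. By duality it gives a nonzero map $\pi:\F\to L(\mu)\ot\nabla'(\nu)$. Take $r$ large. Then $f_\pi\ne0$, so its image contains $S_m(\wh\mu)$ by Lemma \ref{lem:braid}(3). Hence $\nu\le\wh\mu$ by Lemma \ref{lem:braid}(2).

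Only finitely many $\nu$ are therefore possible. In any nonzero submodule of $\Theta_\mu$, a singular highest weight vector with $h'_\nu$ maximal generates an irreducible submodule. So every nonzero submodule of $\Theta_\mu$ contains an irreducible one. By Lemma \ref{lem:nonzero}, such submodules exist.

Now let $L'(\nu)\subset\Theta_\mu$ be irreducible. Then $\pi$ takes values in $L(\mu)\ot L'(\nu)$, and
\[
0<\operatorname{rank}f_\pi\le\dim S_m(\nu).
\]
In particular $S_m(\nu)\ne0$. By Lemma \ref{lem:braid}(2), every nonzero quotient of $K_m(\nu)$ maps onto $S_m(\nu)$. The bound on the rank then forces the image of $f_\pi$ to be $S_m(\nu)$. This image is an irreducible submodule of $\CB(L(\mu))$, so $\nu=\wh\mu$ by Lemma \ref{lem:braid}(1) and (3).

Moreover, $f_\pi$ is an isomorphism from the irreducible head of $K_m(\wh\mu)$ onto the irreducible socle of $\CB(L(\mu))$. So it is unique up to a scalar. By Proposition \ref{prop:corr}, the same holds for $\pi$. Thus $\Theta_\mu$ has exactly one irreducible submodule, and \eqref{eq:star} follows.

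Finally, suppose that $d=1$. Then $\wh\mu=\mu$, so Proposition \ref{prop:inj} shows that every $\Delta(\mu)$ is irreducible. The same holds for $\wh\fsl_m$ at shifted level $-1$. Applying $\mathbb D$, we see that there are no nonzero maps between distinct modules $\Delta'(\nu)$. Hence these are irreducible too.

Each summand of \eqref{eq:harm} therefore generates a submodule $L(\la)\ot L'(\la)$ of $\F$. By self-duality, this is also a quotient of $\F$. The two weights $\la=(1,0,\dots,0)$ and $\la=(-1,\dots,-1)$ both give $E'_\la\cong V'$. So $L'(\la)$ does not determine $L(\la)$, and Howe duality fails. \qed

\end{document}
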